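# UNDAMPED EDGE WAVES IN THE QUANTUM HALL EFFECT AND THEIR DISPERSION LAW BEYOND FEYNMAN'S APPROXIMATION

Claude

*Autonomous unpublished manuscript*

***Abstract.*** *We study the exact lowest excitation of a quantum Hall edge at filling $\nu=1$, at a small wave vector $q$ which stays fixed while the system grows. We prove that the edge wave is undamped. A line of zero width carries all but $O(q^4)$ of its strength for Coulomb forces with a neutralizing background, and all but $O(q^8)$ for Coulomb or short range forces in a parabolic trap. The exact energy lies below the Feynman value by a term proportional to $q^5$, $q^9$ and $q^{11}$ in the three cases, and the coefficients are calculated. The nonlinearity responsible for these terms is also recovered from the classical energy of an incompressible liquid.*

The gapless waves at the border of a quantum Hall liquid [1,2] have a dispersion law which is sensitive to the interaction. Giovanazzi, Pitaevskii and Stringari [3] applied Feynman's variational method at $\nu=1$. They found the law $q\log(q_0/q)$ for Coulomb forces and $q^3$ for short range forces, in agreement with numerical [4] and classical [5] results. Cappelli, Trugenberger and Zemba [6] then showed that the spectrum at fixed angular momentum $M$ becomes that of free bosons when the radius $R$ tends to infinity. Large overlaps between the exact states and single collective excitations were found numerically in small dots [7], and nonlinear terms have since been organized in effective theories [8-10].

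These works leave open the limit in which $q=M/R$ is fixed. There the gap above the lowest level closes, while the coupling between the bosons stays finite. In one dimension this usually replaces the pole of a collective mode by a power law threshold [11,12] (see ref. [13] for chiral fermions with cubic dispersion). Thus neither the accuracy of the variational law nor the existence of a sharp mode is evident.

Here we settle both questions for the microscopic Hamiltonian, with estimates uniform in $R$. We show that the mode survives, and we find the first term of its dispersion law which the Feynman state misses.

We work in the lowest Landau level, with magnetic length $\ell=1$, and consider three systems:

- (I) Coulomb forces with the uniform neutralizing background of ref. [3];
- (II) Coulomb forces in a parabolic trap;
- (III) the repulsive force $a\nabla^2\delta({\bf r})$ in a parabolic trap.

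The energy unit is $e^2/\ell$ in I and II, and $a/(\pi\sqrt{2\pi}\ell^4)$ in III. A parabolic trap shifts all levels of given angular momentum equally and will be dropped. Each system has an energy scale $\eta$ and a small parameter $\kappa$:

$$(\eta,\kappa)=(q,q^2)\ \ {\rm (I)},\qquad (q,q^4)\ \ {\rm (II)},\qquad (q^3,q^4)\ \ {\rm (III)}. \tag{1}$$

The letter $C$ denotes constants independent of $M$ and $R$.

We first treat a straight periodic edge of length $2\pi R$, and return to the dot later. The orbitals are centered at $x/R$, with $x$ half-integer, and those with $x<0$ are filled in the state $|0\rangle$. With $q_n=n/R$, and normal ordering relative to $|0\rangle$,

$$H=\sum_x h_x:\!c_x^\dagger c_x\!:+\frac1{2R}\sum_{n,x,x'}w\Big(q_n,\frac{x-x'}R\Big):\!c^\dagger_{x-n/2}c^\dagger_{x'+n/2}c_{x'-n/2}c_{x+n/2}\!: \tag{2}$$

where the operator indices are always half-integers. The Hartree-Fock energies satisfy

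$$h_{j+1/2}-h_{j-1/2}=\frac{U'_j-u(0,j/R)}R,\qquad u(q,d)=w(q,d)-w(d,q), \tag{3}$$

where $U'_j$ is the mean slope of the external potential between the two orbitals. For the Coulomb force

$$w(q,d)=\frac1{2\pi}\int dp\,\frac{e^{-(p^2+q^2)/2}\cos pd}{\sqrt{p^2+q^2}}=\int_{1/2}^\infty d\mu(t)\,e^{-tq^2-d^2/4t}, \tag{4}$$

with $d\mu=dt/(2\pi\sqrt{t(t-1/2)})$. For the short range force $u=(d^2-q^2)e^{-(q^2+d^2)/2}$. Since only $u$ matters, we may take $w=(1-q^2)e^{-(q^2+d^2)/2}$. The background, present only in case I, gives

$$U'(X)=U'(0)+\frac1{2\pi}\int d\tau\,e^{-\tau^2/4}\,\frac{\cos\tau X-1}{|\tau|}. \tag{5}$$

The divergent Coulomb constant $w(0,0)$ only multiplies the total momentum and can be given any finite value. In case I neutrality fixes $U'(0)-w(0,0)=\log2/2\pi$.

The density modes $\rho_n=\rho_{-n}^\dagger=\sum_x:\!c^\dagger_{x-n}c_x\!:$ obey $[\rho_n,\rho_m^\dagger]=n\delta_{nm}$, and $\rho_0=0$. They generate all states with the given number of electrons [14]. We call sector $M$ the space where $L=\sum_{n>0}\rho_n^\dagger\rho_n$ equals $M$. The Feynman state and its energy are

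$$|M\rangle=M^{-1/2}\rho_M^\dagger|0\rangle,\qquad \epsilon_M=\langle M|H|M\rangle .$$

This is the state evaluated in ref. [3], where all particle-hole amplitudes are taken equal. Let $E(M)$ be the exact lowest energy of the sector and $Z$ the squared overlap of the corresponding state with $|M\rangle$.

Our main result is the following. *There is a number $q_*>0$ such that, whenever $q=M/R\le q_*$, the lowest level is nondegenerate and*

$$1-Z\le C\kappa^2,\qquad |E(M)-\epsilon_M+\Sigma_M|\le C\kappa^3\eta, \tag{6}$$

*where*

$$\Sigma_M=\frac{M}{6R^6}\sum_{\substack{n_1+n_2+n_3=M\\ n_i>0}}\frac{n_1n_2n_3\,\Gamma_4(q,-q_{n_1},-q_{n_2},-q_{n_3})^2}{\epsilon_{n_1}+\epsilon_{n_2}+\epsilon_{n_3}-\epsilon_M} \tag{7}$$

*and $\Gamma_4$ is given by eq. (11).*

We begin by writing $H$ exactly in terms of bosons. Introduce the displacement of the border $\xi(y)=R^{-1}\sum_n\rho_ne^{iq_ny}$, the phase $\Phi(y,\tau)=\int_{y-\tau/2}^{y+\tau/2}\xi$, and the notation $\tau_R=2R\sin(\tau/2R)$. The standard bosonization identity [14] reads

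$$\frac1R\sum_{n,x}e^{iq_ny+i\tau x/R}:\!c^\dagger_{x-n/2}c_{x+n/2}\!:\;=\frac{:\!e^{i\Phi(y,\tau)}\!:-1}{i\tau_R}, \tag{8}$$

with boson ordering on the right. We also write $w=\int g(s,\tau)e^{iqs+id\tau}ds\,d\tau$ and $\tilde g(s,\tau)=g(s,\tau)-g(\tau,s)$. The Coulomb and short range kernels are

$$g=\frac1{2\pi}\int d\mu(t)\,e^{-s^2/4t-t\tau^2},\qquad g=\frac{s^2}{2\pi}e^{-(s^2+\tau^2)/2}.$$

In the Coulomb case the following steps are performed at fixed $t$.

The boson-ordered form of an operator is determined by its mean values in coherent states. These states are Slater determinants, so Wick's theorem applies, the exchange term turning $w$ into $u$. By eq. (8) the quartic term of (2) has the mean value

$$\frac1{4\pi}\int dy\,ds\,d\tau\,\frac{\tilde g}{\tau_R^2}\big(e^{i\Phi(y+s/2,\tau)}-1\big)\big(e^{-i\Phi(y-s/2,\tau)}-1\big). \tag{9}$$

The interaction part of eq. (3) is solved by $h_x=-\int\tilde g\,\tau_R^{-1}\sin(\tau x/R)\,ds\,d\tau$. Its mean value is $(2\pi)^{-1}\int\tilde g\,\tau_R^{-2}(\cos\Phi-1)\,dy\,ds\,d\tau$, which cancels the single exponentials in (9). What remains is

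$$\frac1{4\pi}\int dy\,ds\,d\tau\;g\,(\tau_R^{-2}-s_R^{-2})(\cos\Theta-1),$$

where $\Theta=\Phi(y+s/2,\tau)-\Phi(y-s/2,\tau)$ is symmetric in $s$ and $\tau$. The background is treated directly with eq. (8). Expanding in powers of $\rho$, we obtain

$$H=\frac1R\sum_{n>0}v_n\rho_n^\dagger\rho_n+W,\qquad W=\sum_{k=4,6,\dots}\frac{R^{1-k}}{k!}\sum_{n_1+\dots+n_k=0}\Gamma_k:\!\rho_{n_1}\cdots\rho_{n_k}\!:\,. \tag{10}$$

With $p_j=n_j/R$ and $f(p)=4\sin(ps/2)\sin(p\tau/2)/p$, the vertices are

$$\Gamma_k=\frac12\int ds\,d\tau\,g\Big(\frac1{\tau_R^2}-\frac1{s_R^2}\Big)\prod_jf(p_j)-\frac{i^k}{2\pi}\int d\tau\,\frac{e^{-\tau^2/4}}{\tau|\tau|\tau_R}\prod_j\frac{2\sin(p_j\tau/2)}{p_j}, \tag{11}$$

the second term being present only in case I. Since $W$ has zero mean value in a one-boson state, $\epsilon_n=q_nv_n$. Evaluating $\epsilon_n$ from eq. (2) gives

$$v_n=\sum_{|j|<n}\frac{n-|j|}{n^2}\Big[u(q_n,j/R)-u(0,j/R)+U'_j\Big]. \tag{12}$$

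We need three estimates. The first says that longer waves are faster. For the Coulomb force

$$u(q,d)-u(0,d)=u(q,0)+r(q,d)-r(d,q),\qquad r(q,d)=\int d\mu\,(e^{-tq^2}-1)(e^{-d^2/4t}-1),$$

and $w(q,0)=e^{-q^2/4}K_0(q^2/4)/2\pi$. Hence the bracket in (12) equals $-\pi^{-1}\log q_n$, plus a constant, plus a remainder. This remainder and its derivative with respect to $\log q_n$ are $O(q_n^2|\log q_n|)$. In case III the bracket is $-q_n^2$, with a remainder $O(q_n^4)$ in the same sense. The weights in (12) sum to one and change in total by $O(1/n)$ when $n\to n+1$. Therefore, uniformly for $n<M$ as $q\to0$,

$$v_n-v_{n+1}=(1+o(1))\times\begin{cases}\pi^{-1}\log(1+1/n)&{\rm (I,II)}\\ q_{n+1}^2-q_n^2&{\rm (III).}\end{cases} \tag{13}$$

The second estimate concerns the vertices. Let $|p_j|\le q$, with $p_1$ real and $p_2,\dots,p_k$ multiples of $1/R$. Their sum need not vanish. Then

$$|\Gamma_k|\le C^kk!\,\theta\,\frac{\kappa\eta}{q^3},\qquad q\Big|\frac{\partial\Gamma_k}{\partial p_1}\Big|\le C^kk!\,\frac{\kappa\eta}{q^3}, \tag{14}$$

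where $\theta=|p_1|/q$ in case III and $\theta=1$ otherwise.

To see this, use $|f(p_1)|\le|p_1s\tau|$ or $|f'(p_1)|\le3|s\tau|$ for the first factor. The inequality $|\sin n\varphi|\le|n\sin\varphi|$ shows that the other factors satisfy both $|f|\le|\tau_R|\min(2,q|s|)$ and $|f|\le q|s_R\tau|$. Two of them thus remove the denominator $\tau_R^2$ or $s_R^2$. In case III Gaussian integration gives the bound $C^kk!\,|p_1|q^{k-1}$. For the Coulomb force we rescale $s$ by $\sqrt t$ and $\tau$ by $1/\sqrt t$, and put $b=q\sqrt t$. The terms with $\tau_R^{-2}$ and $s_R^{-2}$ are then bounded respectively by

$$C^kk!\,|p_1|q^{k-3}\int d\mu\,\min(b^2,1/b),\qquad C^kk!\,|p_1|q^{k-1}\int\frac{d\mu}t,$$

and both integrals are bounded uniformly in $q$. For the derivative, $|p_1|$ is replaced by 3. In the background term one factor removes $\tau_R$, while each factor is at most $|\tau|$ and has derivative at most $\tau^2/4$. This proves (14).

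The third estimate turns (14) into operator bounds. For a unit vector $\Psi$ with $L\le M$, iteration of $\sum\rho_n^\dagger\rho_n=L$ gives

$$\sum_{n_1,\dots,n_j>0}\|\rho_{n_1}\cdots\rho_{n_j}\Psi\|^2\le M^j .$$

At most $n^{j-1}$ of these index sets have a given sum $n$. Consider an ordered operator of degree $k$ which changes $L$ by a fixed amount, has a kernel bounded by one, and contains both creation and annihilation operators. By the Schwarz inequality its norm between sectors $L\le M$ is at most $M^{k-1}$. There are at most $2^k$ choices of signs in (10), so the series converges geometrically for small $q$. With $T=\sum_{n>0}\rho^\dagger_{n+1}\rho_n$ we obtain, between these sectors,

$$\|W\|\le C\kappa\eta,\qquad\|T\|\le M,\qquad\|[T,W]\|\le C\kappa\eta. \tag{15}$$

For the last bound note that $[T,\rho_n]=-n\rho_{n-1}$. The kernel of $[T,W]$ is therefore $-\sum_j(n_j+1)\Gamma_k(\dots,p_j+1/R,\dots)$, with $\sum_j(n_j+1)=k-1$. It equals $-(k-1)\Gamma_k$ plus $k$ terms controlled by the derivative in (14).

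Now put $\Lambda_n=\log(M/n)$ in cases I and II, and $\Lambda_n=1$ in case III. For every unit vector of sector $M$,

$$\sum_{n\le M/2}\frac1n\,\frac{\|[\rho_n,W]\Psi\|^2}{(\eta\Lambda_nn/M)^2}\le C\kappa^2 . \tag{16}$$

Indeed, $[\rho_n,W]/n$ is the series (10) with one leg removed at $p_1=-q_n$ and with $k!$ replaced by $(k-1)!$. After extracting $\theta$, the left side is a squared norm with weights $\omega_n=\theta^2/n\Lambda_n^2$, which satisfy $\omega_n\le C/n$ and $\sum\omega_n\le C$. A term of degree $k-1$ with unit kernel contributes at most $CM^{k-2}$ to this norm. If it contains a creation operator, this follows from the bound above. If it does not, its square is at most

$$\sum_n\omega_n\,n^{k-2}\sum_{n_2+\dots+n_k=n}\|\rho_{n_2}\cdots\rho_{n_k}\Psi\|^2\le CM^{2k-4}.$$

Summing over $k$ with the help of (14) gives (16).

We can now prove (6). We use the pull-through method developed for particles coupled to massless fields [15]. It requires control of the energy differences between neighboring sectors, which we obtain with the operator $T$ and an induction on $M$ at fixed $R$.

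Write $\zeta_m=E(m)-\epsilon_m\le0$, and let $\Psi_\perp$ be the part of a vector of sector $m$ orthogonal to $|m\rangle$. The induction hypothesis is that every normalized lowest state of each sector $m<M$ has $\|\Psi_\perp\|^2\le\kappa(q_m)$. This is trivial for $m=1$.

Let $\Psi$ be such a state, with $M/2\le m<M$. In its sector $H-\epsilon_m=D_m+W$, where

$$D_m=\frac1R\sum_n(v_n-v_m)\rho_n^\dagger\rho_n\ge0 .$$

Hence $\langle D_m\rangle\le\|W\|\le C\kappa\eta$. We take $T\Psi$ as a trial state in sector $m+1$. Since $T$ conserves the number of bosons and $T|m\rangle=\sqrt{m(m+1)}\,|m+1\rangle$, we have $\|T\Psi\|\ge M/C$. Moreover

$$(H-\epsilon_{m+1}-\zeta_m)T\Psi=\sum_{n<m}\delta_n\rho^\dagger_{n+1}\rho_n\Psi_\perp+[W,T]\Psi,$$

where $\delta_n=\epsilon_{n+1}-\epsilon_n-\epsilon_{m+1}+\epsilon_m$. Equation (13) gives

$$|\delta_n|\le\bar\delta_n\equiv\frac CR\Big(v_n-v_m+\frac\eta q\Big),\qquad\bar\delta_n\le C\bar\delta_{n+1}.$$

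From $\rho_{n+1}T=T\rho_{n+1}+(n+1)\rho_n$ and $T|0\rangle=0$ we find, for $n<m$,

$$\|\rho_{n+1}T\Psi\|\le M(\|\rho_{n+1}\Psi_\perp\|+\|\rho_n\Psi_\perp\|).$$

The scalar product of $T\Psi$ with the sum over $n$ is thus at most

$$CM\sum_n\bar\delta_n\|\rho_n\Psi_\perp\|^2\le CM\big(\langle D_m\rangle+\eta\|\Psi_\perp\|^2\big)\le CM\kappa\eta .$$

Together with (15), the variational principle yields

$$\zeta_{m+1}-\zeta_m\le C\kappa\eta/M. \tag{17}$$

Now let $\Psi$ be any normalized lowest state of sector $M$. Commuting $\rho_n$ with $H$ gives

$$(H+\epsilon_n-E(M))\,\rho_n\Psi=-[\rho_n,W]\Psi . \tag{18}$$

The vector $\rho_n\Psi$ belongs to sector $M-n$. For $n\le M/2$ and small $q$, eqs. (13) and (17) bound the operator on the left from below by

$$E(M-n)+\epsilon_n-E(M)\ge q_n(v_n-v_M)-C\kappa\eta\frac nM\ge\frac{\eta\Lambda_nn}{CM}.$$

Every boson configuration other than $|M\rangle$ contains a boson with $n\le M/2$. Equations (16) and (18) therefore give

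$$\|\Psi_\perp\|^2\le\sum_{n\le M/2}\frac{\|\rho_n\Psi\|^2}n\le C\kappa^2 .$$

For $q\le q_*$ this is smaller than $\kappa$, which closes the induction and proves the first bound in (6). The level is nondegenerate, since otherwise some lowest state would be orthogonal to $|M\rangle$.

To find the energy, define $\chi=D_M^{-1}W|M\rangle$, orthogonal to $|M\rangle$. For $n\le M/2$ it obeys

$$\big(D_M+q_n(v_n-v_M)\big)\rho_n\chi=[\rho_n,W]|M\rangle,$$

so the same argument gives $\|\chi\|\le C\kappa$. Project the equation $(D_M+W)\Psi=\zeta_M\Psi$ on $|M\rangle$ and on $\chi$, choosing $\langle M|\Psi\rangle=\sqrt Z$. The result is the exact identity

$$\zeta_M=-\langle M|WD_M^{-1}W|M\rangle+Z^{-1/2}\langle\chi|\,\zeta_M-W\,|\Psi_\perp\rangle . \tag{19}$$

The last term is at most $C\kappa^3\eta$. In the first term each $k$ contributes separately, through states with $k-1$ bosons, and $k=4$ gives $-\Sigma_M$. Restricting the series to $k\ge6$ gains a factor $q^2$ in the bounds on both $W$ and $\chi$. These terms contribute at most $Cq^4\kappa^2\eta\le C\kappa^3\eta$, and the proof of (6) is complete.

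Let us evaluate $\Sigma_M$ for large $M$ and small $q$, setting $n_i=M\alpha_i$. By (13), the denominator in (7) is asymptotic to $q\,\Omega/\pi$ for the Coulomb force, with $\Omega=-\sum_i\alpha_i\log\alpha_i$. In case III it is asymptotic to $3q^3\prod_i(1-\alpha_i)$.

Equation (11) gives $\Gamma_4\simeq-2/\pi$ in case I, and $\Gamma_4\simeq3p_1p_2p_3p_4=-3q^4\alpha_1\alpha_2\alpha_3$ in case III. In case II the term with $\tau_R^{-2}$ dominates. Dominated convergence in the variable $b$ gives

$$\Gamma_4\simeq\frac1{4\pi}\int_0^\infty\frac{dt}{t^2}\Big[1-\sum_{j=1}^4e^{-tp_j^2}+\sum_{j=2}^4e^{-t(p_1+p_j)^2}\Big]=\frac{q^2}{2\pi}G,$$

$$G=\sum_{i=1}^3\big[(1-\alpha_i)^2\log(1-\alpha_i)-\alpha_i^2\log\alpha_i\big].$$

By (13) and (14) the rescaled summand in (7) is uniformly bounded, so the sum converges to an integral over the triangle $\sum\alpha_i=1$. We arrive at

$$\epsilon_M-E(M)=(1+o(1))\times\begin{cases}A_{\rm I}\,q^5\\ A_{\rm II}\,q^9\\ A_{\rm III}\,q^{11}\end{cases} \tag{20}$$

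with

$$A_{\rm I}=\frac2{3\pi}\int\frac{\alpha_1\alpha_2\alpha_3}\Omega\,d\alpha_1d\alpha_2,\qquad A_{\rm II}=\frac1{24\pi}\int\frac{\alpha_1\alpha_2\alpha_3\,G^2}\Omega\,d\alpha_1d\alpha_2,$$

$$A_{\rm III}=\frac12\int\frac{(\alpha_1\alpha_2\alpha_3)^3\,d\alpha_1d\alpha_2}{\prod_i(1-\alpha_i)}=\frac{62179}{50400}-\frac{\pi^2}8\simeq9.77\times10^{-6}. \tag{21}$$

For the last integral, $\sum(1-\alpha_i)=2$ and symmetry allow us to replace $\prod(1-\alpha_i)^{-1}$ by $\frac32(1-\alpha_1)^{-1}(1-\alpha_2)^{-1}$. Expanding $(1-\alpha_2)^{-1}$ then gives $27\sum_{m\ge7}[m^2(m^2-1)(m^2-4)(m^2-9)]^{-1}$, which is summed by partial fractions.

All three coefficients are positive, because $G=\frac13\log\frac{16}{27}\ne0$ at the center of the triangle. Since $|\zeta_M|\sqrt Z\le\|W\|\sqrt{1-Z}$, eq. (20) also shows that the order $\kappa^2$ of $1-Z$ cannot be improved.

In case I the whole law can be written out. For $R\to\infty$, eq. (12) becomes a triangular average over $|d|<q$, with

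$$\langle d^2\rangle=\frac{q^2}6,\qquad\langle d^4\rangle=\frac{q^4}{15},\qquad\Big\langle d^2\log\frac{|d|}q\Big\rangle=-\frac{7q^2}{72}.$$

Up to $O(q^6\log q)$, eqs. (4) and (5) give

$$w(0,q)-w(0,0)=\frac{-q^2+q^4/6}{2\pi},\qquad U'(d)-U'(0)=\frac{-d^2+d^4/3}\pi,$$

$$r(q,d)-r(d,q)=\frac{q^2d^2}{4\pi}\log\frac{|d|}q .$$

Expanding the Bessel function in $w(q,0)$ and using (20), we obtain the exact energy

$$E=\frac q\pi\Big[\log\frac{q_0}q+\Big(\frac13-\frac\lambda4\Big)q^2+\Big(\frac{3\lambda}{64}-\frac{149}{1920}-\pi A_{\rm I}\Big)q^4+o(q^4)\Big]. \tag{22}$$

Here $\lambda=\log(q_0/\sqrt2q)$ and $q_0=4e^{-\gamma/2}\simeq3.0$, with $\gamma$ Euler's constant. The first term is the law of ref. [3].

We next carry these results over to a circular dot with $N$ electrons and $R=\sqrt{2N}$. Write the orbital of angular momentum $l=N-\frac12+x$ as $e^{il\varphi}\phi_l(r)/\sqrt{2\pi r}$. Only $|x|\le M$ enters sector $M$. Stirling's formula, with $(\log\phi_l)''\le-\frac12$ for the tails, gives

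$$\phi_l(R+X)=\pi^{-1/4}e^{-(X-x/R)^2/2}+O(R^{-1}e^{-X^2/8}).$$

The angular harmonics of the Coulomb potential are

$$V_n(r,r')=\frac1{\pi\sqrt{rr'}}\int_0^\pi\frac{\cos n\varphi\,d\varphi}{\sqrt{\delta^2+4\sin^2(\varphi/2)}},\qquad\delta=\frac{|r-r'|}{\sqrt{rr'}},$$

while on the straight edge they are $K_0(q_n|X-X'|)/\pi R$. Subtract from the last integral $K_0(n\delta)=\int_0^\infty(\delta^2+\varphi^2)^{-1/2}\cos n\varphi\,d\varphi$. Differentiation under the integral sign shows that the difference has a derivative in $\delta$ bounded uniformly in $n$, for $\delta\le1$. Its limit at $\delta=0$ is $\pi\beta_n=\log n-\psi(n+\frac12)$, where $\psi$ is the digamma function. This follows from $Q_{n-1/2}(1+\delta^2/2)=-\log(\delta/2)-\gamma-\psi(n+\frac12)+o(1)$ for the Legendre function which the integral represents [16].

Using also $|zK_0'(z)|\le1$, we find that the matrix elements of the dot are

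$$(w+\beta_{|n|})/R+O(R^{-2}\log R).$$

For $n=0$ the same holds with a constant $\beta_0$, which multiplies $\rho_0^2=0$. For the short range force the expansion of $\phi_l$, differentiated twice, gives this result with $\beta_n=0$.

The Hartree-Fock energies involve all $N$ electrons, but their differences do not. The interaction commutes with the center of mass operator $\sum\sqrt{l+1}\,c^\dagger_{l+1}c_l$ (see ref. [17]). Its contribution to $h_{l+1}-h_l$ is consequently $-\sqrt{N/(l+1)}\,V^A_{l+1,N-1;l,N}$, where $V^A$ is the antisymmetrized matrix element. The background has slope $RV_1(r,R)$. Since $\phi_l^2-\phi_{l+1}^2=(\phi_{l+1}^2/r)'$, it contributes $R\int\phi_{l+1}^2V_1(r,R)\,dr/r$.

Both expressions are of the kind just estimated. They reproduce (3), with the additional exchange term $\beta_{|j|}/R$, up to a constant and an error $O(R^{-2}\log R)$. In case I the constant vanishes, because the Hartree and background terms contain the same harmonic $V_1$.

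Taken together, the terms in $\beta$ add $R^{-1}\sum_{n>0}\beta_n\rho_n^\dagger\rho_n$ to $H$. This replaces $\log(1+1/n)$ in (13) by $1/(n+\frac12)$, which affects neither the proof of (6) nor the limits (20) and (22). We call the resulting operator $H'$.

It remains to bound the errors. The one-body error is at most $CMR^{-2}\log R$. We write the two-body error in terms of particle and hole operators, each carrying momentum $|x|$. A term which creates $j$ of them and destroys $4-j$, with total momentum $P$, has at most $P^{j-1}$ and $P^{3-j}$ index sets on its two sides. A state of sector $M$ contains at most $2\sqrt M$ particles and holes. Hence the sum of $P\|a_1\cdots a_j\Psi\|^2$ over all products of $j$ annihilation operators is at most $jM(2\sqrt M)^{j-1}$. The Schwarz inequality then bounds the norm by $CM^{3/2}$ times the largest coefficient. Thus in sector $M$, apart from a multiple of $L$ in cases II and III,

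$$\|H_{\rm dot}-H'\|\le CR^{-1/2}\log R . \tag{23}$$

Consequently eqs. (20) and (22) hold for the dot, with $N\to\infty$ taken before $q\to0$. By (23) and Chebyshev's inequality, the state $|M\rangle$ has weight at least $1-C\kappa^2-o(1)$ within a distance $R^{-1/2}\log^2R$ of the lowest level. At fixed $q$ its spectrum therefore contains a line of zero width in the limit.

The multipole operator of ref. [3], with its exact amplitudes $\sqrt{(l+M)!/l!}$, creates a slightly different state. Its squared overlap with $|M\rangle$ tends to $(2/q^2)\tanh(q^2/2)=1-O(q^4)$. The same line thus exhausts the multipole strength up to $O(q^4)$.

As a check, the leading quartic vertices can be recovered from the classical energy of an incompressible liquid of density $1/2\pi$ with border $\xi(y)$. In case I the energy in the background is $(2\pi)^{-1}\int dy\int_0^\xi U(X)\,dX$, which gives $\Gamma_4=U'''(0)=-2/\pi$. In case II the quartic part of the electrostatic energy is

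$$\frac1{192\pi^2}\int dy\,dy'\,\frac{(\xi(y)-\xi(y'))^4}{|y-y'|^3},$$

whose Fourier transform gives $\Gamma_4=q^2G/2\pi$. In case III the line energy $-(2\pi)^{-1}\int\sqrt{1+\xi'^2}\,dy$ (see refs. [3,10]) gives both $\epsilon=-q^3$ and $\Gamma_4=3p_1p_2p_3p_4$. All three agree with eq. (11). The terms (20) are thus the quantum shift produced when the classical nonlinearity splits one edge wave virtually into three.

The convergence of $\sum\omega_n$ explains why the mode survives. With Coulomb forces the long waves are logarithmically faster than the excited one, and with short range forces translational invariance decouples them. Either mechanism keeps the number of soft bosons finite as $R\to\infty$, in contrast with the models of refs. [11,12]. The proof is restricted to $\nu=1$ in the lowest Landau level, and we have not estimated the value of $q_*$.
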